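\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact Ground States of Dipolar Spin-1 Bosons in Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine ground states of a ring of antiferromagnetic spin-1 condensates coupled by the full dipole-dipole interaction, with its anisotropy and its long-range tail. The results hold for every even filling $N$ and every even number $L\geq4$ of wells. The quaternary singlet of the isotropic two-well model does not survive. Instead, for a repulsive coupling below a threshold, the exact quantum ground state in any field is a crystal of partly polarized wells, and for $L\to\infty$ the magnetization is a complete devil's staircase. The threshold tends to $16/15$ of the spin exchange and is optimal for $N\geq4$. At zero field we treat all couplings of either sign, and prove that the wells pass from spin $0$ to spin $N$ with no intermediate phase. If the anisotropy is dropped, the antiferromagnetic phase is a unique singlet that entangles all the wells.
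\end{abstract}

\maketitle

\section{Introduction}

Spin-1 condensates are ferromagnetic or antiferromagnetic according to the sign of their spin exchange \cite{Ho,Ohmi}. In the second case, which includes $^{23}$Na, an even number of atoms in one well form singlet pairs \cite{Law,HoYip}. In a deep optical lattice the wells are coupled by the dipole-dipole interaction \cite{Pu,Gross}. This interaction acts only on wells with nonzero spin, so it competes with the pairing.

Zhang \cite{Zhang} studied this competition for two wells. Without its anisotropic term the model is that of a binary mixture \cite{Xu,ZXYZ}, and at strong coupling its ground state is the ``quaternary singlet'', in which two wells of maximal spin combine to spin zero. For the full Hamiltonian, Ref.~\cite{Zhang} proposed wave functions with undetermined polarizations, without proving that they are ground states. The lattice was not solved.

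The closest results for many sites concern frustrated ladders whose rung spins are conserved \cite{Xian,HMT,CS}. These correspond to an isotropic coupling between nearest neighbors. Chandra and Surendran \cite{CS} found their exact ground states at weak inter-rung coupling, with finitely many magnetization plateaus. At stronger coupling, a direct jump from rung singlets to maximal rung spin was found for small spins \cite{Xian,HMT,CS}. The exact method of Ref.~\cite{CS} minimizes each bond separately, which is impossible for a repulsive dipolar tail. Such a tail gives a devil's staircase in classical lattice gases \cite{Hubbard,PU,BB}, but quantum hopping is expected to melt the narrow steps \cite{Burnell}.

In this paper we keep the anisotropy, the tail and all spin-flip terms. We show that the quantum model has an exactly solvable, complete staircase, which also fixes the polarizations left open in Ref.~\cite{Zhang}. We then obtain the zero-field phase diagram for all couplings, by means of an inequality between the ground-state energies of long-range chains with spins $S$ and $S+1/2$.

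\section{The model Hamiltonian}

We take a ring of $L$ wells with $N$ atoms each, where $L\geq4$ and $N\geq2$ are even. As in Refs.~\cite{Pu,Zhang}, each well has one spatial mode, and tunneling and the intra-well dipolar energy are neglected. With $\F_i$ the spin of well $i$,
\begin{equation}
H=C\sum_i\F_i^2+g\sum_{i<j}J_{i-j}\,\F_i\cdot D\F_j-h\sum_iF_{iz},
\label{H}
\end{equation}
where $C>0$, $h\geq0$, and
\begin{equation}
D=\operatorname{diag}(d_x,d_y,d_z)=\operatorname{diag}(\delta,\delta,1),\qquad
J_j=\sum_{n\in\mathbb Z}|j+nL|^{-3},\qquad J_0=0 .
\end{equation}
The dipolar coupling $\Lambda(\F_i\cdot\F_j-3F_{iz}F_{jz})$ of Ref.~\cite{Zhang} has $\delta=-1/2$ and $g=-2\Lambda$. Its isotropic part has $\delta=1$ and $g=\Lambda$. We consider these two values of $\delta$.

Both signs of $g$ are physical. Averaging over the Larmor precession about a bias field at an angle $\vartheta$ to the chain \cite{KSU} gives $\delta=-1/2$ and $g=\Lambda(1-3\cos^2\vartheta)$. In that setting $h$ is the Lagrange multiplier of the conserved magnetization, and the quadratic Zeeman shift is taken to be zero.

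With $\zeta=\zeta(3)=1.202\ldots$, we shall need the sums
\begin{equation}
Z_+=\sum_jJ_j=2\zeta(1-L^{-3}),\qquad
Z_-=\sum_j(-1)^{j+1}J_j=\tfrac32\zeta+2\zeta L^{-3}.
\end{equation}

\section{The ground state properties}

\subsection{A brief review of the singlet states}

The states of one well contain each spin $S=0,2,\ldots,N$ once, with \cite{Law,HoYip}
\begin{equation}
|S,S\rangle\propto(a_1^\dagger)^S(A^\dagger)^{(N-S)/2}|0\rangle,\qquad
A^\dagger=(a_0^\dagger)^2-2a_1^\dagger a_{-1}^\dagger .
\end{equation}
Each $\F_i^2=S_i(S_i+1)$ commutes with $H$. We write $|S_1\ldots S_L\rangle=\bigotimes_i|S_i,S_i\rangle$ and call $|0\ldots0\rangle$ the paired state. Its energy is zero. The quaternary singlet of two wells is proportional to $\sum_m(-1)^m|N,m\rangle|N,-m\rangle$.

For $\delta=-1/2$ the matrix $D$ is traceless, so the inter-well energy vanishes in every rotationally invariant state. A total singlet therefore has energy $C\sum_i\langle\F_i^2\rangle$, which is positive unless it is the paired state. Thus no other singlet is a ground state of the dipolar Hamiltonian. This argument applies to two wells as well.

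\subsection{The phase diagram}

For $g>0$ put
\begin{equation}
W_0=\frac{2C}{g}-\frac{2\zeta}{L^3},\qquad W_\ell=\frac1{\ell^3},\qquad
\gamma_\ell=W_{\ell-1}-2W_\ell+W_{\ell+1}\qquad(\ell\geq1).
\end{equation}
Let $P(x)$ be the piecewise linear function that equals $x^2$ at the integers, and define
\begin{equation}
e(\rho)=2g\sum_{\ell\geq1}\gamma_\ell P(\ell\rho)+2(C-h)\rho,\qquad
g_*=\frac{C}{15/16+\zeta/L^3}.
\label{e}
\end{equation}

\emph{Theorem 1.} Let $\delta=-1/2$ and $h\geq0$.

(a) For $g<0$ the ground space is spanned by the states $|S\ldots S\rangle$ in which $S$ minimizes $CS(S+1)+gZ_+S^2/2-hS$, together with their spin-reversed partners if $h=0$.

(b) For $0<g<g_*$ it is spanned by the crystals $|S_1\ldots S_L\rangle$ with
\begin{equation}
S_i=2\lfloor\rho i+\varphi\rfloor-2\lfloor\rho(i-1)+\varphi\rfloor .
\label{crystal}
\end{equation}
Here $\varphi$ is any real number, and $\rho$ minimizes $e(\rho)$ among the multiples of $1/L$ in $[0,N/2]$. The energy is $Le(\rho)$.

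(c) Let $0<g<16C/15$ and $L\to\infty$. The magnetization per well, $2\rho$, is a continuous function of $h$. At every rational $\rho\in(0,N/2)$ with lowest denominator $q$ it has a plateau of width
\begin{equation}
\Delta h_q=2g\sum_{n\geq1}nq\,\gamma_{nq}.
\label{width}
\end{equation}
These plateaus and those at $\rho=0,N/2$ cover all $h$ except a set of measure zero.

(d) If $N\geq4$ and $g>16C/15$, then for large $L$ there are fields at which no crystal (\ref{crystal}) is a ground state.

\medskip
To describe strong coupling, define
\begin{equation}
U=\sum_{i<j}w_{i-j}\,\F_i\cdot D\F_j,\qquad w_j=J_j/Z_- .
\end{equation}
When all sites have spin $S>0$, integer or half-integer, write the lowest eigenvalue of $U$ as $-\frac L2S(S+1)r_S$. The N\'eel state gives $r_S\geq S/(S+1)$, and we show below that $r_S\leq1$. Set
\begin{equation}
g_-=-\frac{2C}{Z_+}\,\frac{N+1}{N},\qquad
g_+=\frac{2C}{Z_-r_N}\in\left[\frac{2C}{Z_-},\ \frac{2C}{Z_-}\,\frac{N+1}{N}\right].
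\label{gpm}
\end{equation}

\emph{Theorem 2.} Let $h=0$ and $\delta=-1/2$ or $1$. For $g_-<g<g_+$ the paired state is the only ground state. For $g<g_-$ all wells have spin $N$ and are ferromagnetically aligned. For $g>g_+$ all wells have spin $N$ and the ground state is unique. If $\delta=1$, this last state is a total singlet, entangled across every division of the wells into two groups.

\subsection{The polarized states and the crystals}

First let $g<0$. We have $\F_i\cdot\F_j\leq S_iS_j$. For $\delta=-1/2$, the operator $\F_i\cdot D\F_j$ is the mean of $F_{iz}F_{jz}$ and of $\F_i\cdot\F_j$ with one spin rotated by $\pi$ about $z$. For both values of $\delta$ it is therefore at most $S_iS_j\leq(S_i^2+S_j^2)/2$, and
\begin{equation}
H\geq\sum_i\left[CS_i(S_i+1)+\tfrac12gZ_+S_i^2-hS_i\right].
\end{equation}
Equality requires equal, parallel spins, directed along $\pm z$ if $\delta=-1/2$ and along $+z$ if $h>0$. This proves Theorem 1(a). At $h=0$ and $S>0$ the bracket is $S^2[C(1+1/S)+gZ_+/2]$, which gives the part $g<0$ of Theorem 2.

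Now let $\delta=-1/2$ and $0<g<g_*$. Using $\F^2=F^-F^++F_z(F_z+1)$, we have
\begin{align}
H&=\sum_{i,j}\left(C\delta_{ij}-\tfrac g4J_{i-j}\right)F_i^-F_j^++E_{\rm cl}(F_{1z},\ldots,F_{Lz}),\\
E_{\rm cl}(m)&=C\sum_im_i^2+(C-h)\sum_im_i+g\sum_{i<j}J_{i-j}m_im_j .
\end{align}
Every $|S_1\ldots S_L\rangle$ is annihilated by the $F_j^+$, so it is an eigenstate with energy $E_{\rm cl}(S)$. The matrix in the first line is at least $C-gZ_+/4>C(1-8\zeta/15)>C/3$. Hence $H$ is bounded below by the operator that is diagonal in the basis $\bigotimes_i|S_i,m_i\rangle$ with entries
\begin{equation}
E_{\rm cl}(m)+\frac C3\sum_i\left[S_i(S_i+1)-m_i(m_i+1)\right].
\label{diag}
\end{equation}

Let $E_*$ be the minimum of $E_{\rm cl}$ over even $m_i\in[-N,N]$. Given any $m$, replace each odd $m_i$ by $m_i\pm1$ with independent, equally likely signs. On average this raises $E_{\rm cl}$ by exactly $C$ per odd entry. Thus $E_{\rm cl}(m)\geq E_*-Cn_{\rm odd}$, where $n_{\rm odd}$ counts the odd entries.

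Bose statistics now enters. Since $S_i$ is even, an odd $m_i$ makes the bracket in (\ref{diag}) at least $2S_i\geq4$, at a cost $4C/3>C$. So (\ref{diag}) is at least $E_*$, with equality exactly when $m_i=S_i$ for all $i$ and $E_{\rm cl}(m)=E_*$.

It remains to find the classical minimizers and check that they are nonnegative. We use the convexity argument of Hubbard and of Pokrovsky and Uimin \cite{Hubbard,PU}. The role of the on-site term in the convexity condition was discussed in Ref.~\cite{Burnell}. Put $m_i=2n_i$, extend $n_i$ periodically, and let $\rho$ be its mean. Since $W_s=\sum_{\ell>s}(\ell-s)\gamma_\ell$,
\begin{equation}
E_{\rm cl}-2(C-h)L\rho=2g\sum_{i=1}^L\sum_{j\in\mathbb Z}W_{|i-j|}n_in_j
=2g\sum_{\ell\geq1}\gamma_\ell\sum_{i=1}^L(n_{i+1}+\cdots+n_{i+\ell})^2 .
\end{equation}
We have $\gamma_\ell>0$ for $\ell\geq2$, and $\gamma_1>0$ is the condition $g<g_*$. The sums in parentheses are integers with mean $\ell\rho$. Their mean square is at least $P(\ell\rho)$, with equality exactly when each differs from $\ell\rho$ by less than one.

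Write $n_i=x_i-x_{i-1}$ with integer $x_i$. Equality for all $\ell$ means that the periodic sequence $x_i-\rho i$ varies by less than one, that is, $x_i=\lfloor\rho i+\varphi\rfloor$. This is Eq.~(\ref{crystal}). Here $n_i$ is $\lfloor\rho\rfloor$ or $\lceil\rho\rceil$, so $|m_i|\leq N$ holds. If $\rho<0$, then all $m_i\leq0$ and $E_{\rm cl}\geq C\sum_im_i(m_i+1)>0=E_{\rm cl}(0)$. Hence the minimizers are nonnegative, and (b) follows.

For $L\to\infty$, $e(\rho)$ converges uniformly on $[0,N/2]$ to the same expression with $W_0=2C/g$. Its right derivative is $2[h(\rho)-h]$, where
\begin{equation}
h(\rho)=C+g\sum_{\ell\geq1}\ell\gamma_\ell\left(2\lfloor\ell\rho\rfloor+1\right).
\label{stair}
\end{equation}
This function jumps by (\ref{width}) at every rational. The limit is thus strictly convex, so its minimizer is unique, is continuous in $h$, and is the limit of the finite-ring minimizers. Since $\gamma_\ell=O(\ell^{-5})$, Eq.~(\ref{stair}) is a uniformly convergent sum of increasing step functions. Its increase over an interval is therefore the sum of its jumps, which proves (c). For example, the pairs begin to break at $h=3C$, and $\Delta h_q\simeq24\zeta(4)g/q^4$ for large $q$.

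For (d), note that $e$ remains convex for large $L$ when $\gamma_1<0$. Indeed $\gamma_1$ affects only the kinks at integers, whose size is proportional to $\sum_\ell\ell\gamma_\ell=W_0>0$. At some field the best crystal therefore has $\rho=1+1/L$, and reads $|\ldots2,2,4,2,2\ldots\rangle$. Replacing it by $|\ldots2,4,0,4,2\ldots\rangle$ changes the energy by $8C-8gJ_1+4gJ_2$, which tends to $8C-15g/2<0$. This completes the proof of Theorem 1.

\subsection{A brief review of reflection positivity}

For $g>0$ we first reduce Theorem 2 to rings of equal spins. This step combines the reflection inequality of Refs.~\cite{KLS,Schupp} with the chessboard argument of Ref.~\cite{FILS}.

Cut the ring into the sites $i=1,\ldots,L/2$ and their mirror images $1-i$. The couplings across the cut form a positive definite matrix, because
\begin{equation}
J_{i+j-1}=\int_0^1\frac{t^{i-1}t^{j-1}+t^{L/2-i}t^{L/2-j}}{2(1-t^L)}\,\ln^2t\,dt .
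\end{equation}
Let $\Theta$ be the reflection combined with time reversal and, if $\delta<0$, with a rotation by $\pi$ about $z$. It is antiunitary and sends $F_{ia}$ to $-\operatorname{sgn}(d_a)F_{1-i,a}$. Thus
\begin{equation}
U=U_0\otimes1+1\otimes\Theta U_0\Theta^{-1}-\sum_\mu V_\mu\otimes\Theta V_\mu\Theta^{-1},
\label{RP}
\end{equation}
where $U_0$ is the coupling within one half. The $V_\mu$ are real linear combinations of the spin components of that half, and they span all these components.

Let $E(S_1,\ldots,S_L)$ be the lowest eigenvalue of $U$ for given spin lengths. Take a ground state in Schmidt form, $\sum_ns_n\,\xi_n\otimes\Theta\eta_n$. Apply
\[
2\operatorname{Re}\,\langle\xi_m|V_\mu|\xi_n\rangle\overline{\langle\eta_m|V_\mu|\eta_n\rangle}
\leq|\langle\xi_m|V_\mu|\xi_n\rangle|^2+|\langle\eta_m|V_\mu|\eta_n\rangle|^2
\]
to the last term of (\ref{RP}). The energy is then at least the mean of the energies of $\sum_ns_n\xi_n\otimes\Theta\xi_n$ and $\sum_ns_n\eta_n\otimes\Theta\eta_n$. So $E$ is at least the mean of its values on the two mirror-symmetric rings built from the two halves.

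The same inequality holds for $E+\frac12\sum_iS_i(S_i+1)r_{S_i}$, where a site with $S_i=0$ contributes zero. Minimize this quantity over spin lengths in any finite set. Both reflections of a minimizer are again minimizers. Cutting at the end of a run of equal spins doubles the run or fills the ring, so some minimizer is uniform, and there the quantity vanishes. Therefore
\begin{equation}
E(S_1,\ldots,S_L)\geq-\tfrac12\sum_iS_i(S_i+1)\,r_{S_i}.
\label{chess}
\end{equation}

\subsection{The comparison of different spins}

We must still exclude uniform spins between $0$ and $N$. The classical-limit bounds \cite{Lieb73} locate $r_S$ only within $O(1/S)$, whereas the N\'eel values for neighboring spins differ by $O(1/S^2)$. We therefore compare the two quantum problems directly.

\emph{Lemma.} If $S\geq2$ and $r_S\geq4/5$, then $r_{S+1/2}>r_S$.

\medskip
Averages in this subsection refer to the equal mixture of the ground states of $U$ at uniform spin $S$. This mixture is invariant under translations and reflections. Put
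\begin{gather*}
p=S+1,\qquad X=Sp,\qquad r=r_S,\qquad \nu=w_1,\qquad \tau=\sum_{j=2}^{L-2}w_j^2,\\
\B_i=\sum_jw_{i-j}D\F_j,\qquad \B'=\tfrac12D(\F_1+\F_{-1}),\qquad
\tilde D=\operatorname{diag}(\delta,\delta,\delta^2).
\end{gather*}
Then $\langle\F_0\cdot\B_0\rangle=-Xr$ and $D\F_j\times D\F_j=i\tilde D\F_j$. Define $u$ and $\tilde u$ by
\[
\langle\F_0\cdot D\F_1\rangle=-Xu,\qquad\langle\F_0\cdot\tilde D\F_1\rangle=-X\tilde u .
\]
The Schwarz inequality gives
\begin{equation}
\sum_a|\langle F_{0a}F_{ja}\rangle|\leq X .
\label{schwarz}
\end{equation}

\emph{Step 1: bounds on the tail.} We have
\begin{equation}
1/2<\nu\leq4/7,\qquad\tau\leq1/49 .
\label{nu}
\end{equation}
The lower bound follows from $J_1>1$ and $Z_-<2$. For $L=4$, $w_1=4/7$ and $w_2=1/7$. For $L\geq6$ we use that $J_j$ decreases with $L$ and is convex and symmetric on $0<j<L$. This gives $J_1\leq91\zeta/108$, and $J_j\leq13\zeta/108$ for $2\leq j\leq L-2$. Hence $\nu\leq91/162<4/7$ and $\tau\leq\frac{13}{162}\cdot\frac{4(\zeta-1)}{3\zeta}<1/49$.

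For $k\in2\pi\mathbb Z/L$ let $c=\cos k$ and $f(k)=\sum_j(-1)^{j+1}w_j\cos jk$. Inserting $\ell^{-3}=\frac12\int_0^1t^{\ell-1}\ln^2t\,dt$ and summing the geometric series, we find
\begin{equation}
1-f=\theta(k)(1-c),\qquad
\theta(k)=\frac1{Z_-}\int_0^1\frac{(1-t)\ln^2t\,dt}{(1+t)(1+2tc+t^2)} .
\end{equation}
The function $\theta$ increases on $[0,\pi]$. At $k=0,\pi/2,\pi$, the values of $Z_-\theta$ are $2\ln2$, $21\zeta/16$ and $7\zeta/4$. Since $3\zeta/2\leq Z_-\leq49\zeta/32$, we get $\theta\in[3/4,7/8]$ for $c\geq0$ and $\theta\in[6/7,7/6]$ for $c\leq0$. Consequently
\[
1-c\leq\tfrac43(1-f),\qquad (f-c)^2\leq\tfrac1{12}(1-f),\qquad |f-c|\leq\tfrac13 .
\]
The last bound implies $1+f/2\geq1/3$, and hence also
\[
1+c/2\leq\tfrac32(1+f/2),\qquad\tfrac14(f-c)^2\leq\tfrac1{12}(1+f/2).
\]

Let $\tilde F_{ka}=\sum_j(-1)^je^{ikj}F_{ja}$, and define the positive functionals $[\phi]_a=L^{-2}\sum_k\phi(k)\langle\tilde F_{ka}^\dagger\tilde F_{ka}\rangle$. Then
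\begin{equation}
X(1-r)=\sum_a[1-d_af]_a,\qquad X(1-u)=\sum_a[1-d_ac]_a,
\label{fourier}
\end{equation}
and $\langle(\B_0-\B')^2\rangle=\sum_ad_a^2[(f-c)^2]_a$. In particular $r\leq1$. With the N\'eel bound $X(1-r)\leq S$, we obtain
\begin{equation}
\langle(\B_0-\B')^2\rangle\leq\frac S{12},\qquad
1-u\leq\begin{cases}\frac32(1-r),&\delta=-\frac12,\\[2pt]\frac43(1-r),&\delta=1.\end{cases}
\label{tail}
\end{equation}
This step holds for every $S>0$.

\emph{Step 2: a trial state with two larger spins.} Represent the spins at sites $0$ and $1$ by Schwinger bosons $b_{j\alpha}$. For a two-qubit vector $\chi$, the operator $T_\chi=\sum_{\alpha\beta}\chi_{\alpha\beta}b_{0\alpha}^\dagger b_{1\beta}^\dagger$ raises both spin lengths by $1/2$. If $\chi$ is the singlet, it is the valence-bond operator of Ref.~\cite{AAH}. We adapt it to the anisotropy by drawing $\chi$ from
\begin{equation}
\Gamma=\tfrac14(1-\sg_0\cdot D\sg_1).
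\end{equation}
This is the mixture of the singlet and the $m=0$ triplet with weights $(1\pm\delta)/2$.

The boson commutators give $b_{j\alpha}b_{j\beta}^\dagger=(K_j)_{\alpha\beta}$ with $K_j=p+\sg_j\cdot\F_j$. They also show that moving $\F_j$ to the right of $T_\chi$ replaces it by $\F_j+\sg_j/2$, where $\sg_j$ acts on $\chi$. Let $E_S$ be the uniform ground-state energy. Denote by $\mathcal N$ and $\mathcal E$ the averages over $\chi$ of $\langle T_\chi^\dagger T_\chi\rangle$ and $\langle T_\chi^\dagger(U-E_S)T_\chi\rangle$. With the trace taken over the two qubits,
\begin{align}
\mathcal N&=\langle\tr\Gamma K_0K_1\rangle=p(p+Su),\\
\mathcal E&=\left\langle\tr\Gamma K_0K_1\left(\tfrac12\sg_0\cdot\B_0+\tfrac12\sg_1\cdot\B_1+\tfrac\nu4\sg_0\cdot D\sg_1\right)\right\rangle .
\label{calE}
\end{align}
The Pauli algebra gives
\begin{align}
\tr\Gamma K_0K_1\sg_0&=p(\F_0-D\F_1)+i\F_0\times D\F_1,\\
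\tr\Gamma K_0K_1\,\sg_0\cdot D\sg_1&=\F_0\cdot(D+2\tilde D)\F_1-(1+2\delta^2)p^2 .
\end{align}
The second line uses $(\sg_0\cdot D\sg_1)^2=1+2\delta^2-2\sg_0\cdot\tilde D\sg_1$.

In $i(\F_0\times D\F_1)\cdot\B_0$, the terms of $\B_0$ with $j\neq1$ give anti-Hermitian operators, which drop out of the real number $\mathcal E$. The term $j=1$ gives $-\nu\F_0\cdot\tilde D\F_1$. The first two terms of (\ref{calE}) contribute equally by reflection, so
\begin{equation}
-\mathcal E=p\left(Xr+\langle\B'\cdot\B_0\rangle\right)
+\frac\nu4\left[X(u-2\tilde u)+(1+2\delta^2)p^2\right].
\end{equation}

The ring with two larger spins has ground-state energy at most $E_S+\mathcal E/\mathcal N$. By (\ref{chess}) this energy is at least $E_S+Xr-X'r_{S+1/2}$, where $X'=X+S+3/4$. Combining the two bounds,
\begin{align}
X'(r_{S+1/2}-r)&\geq\frac{\Psi}{4(p+Su)},\label{step}\\
\Psi&=4Xr+4\langle\B'\cdot\B_0\rangle+\nu\left[S(u-2\tilde u)+(1+2\delta^2)p\right]-r(4S+3)(p+Su).\notag
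\end{align}

\emph{Step 3: a lower bound on the local field.} Let $\G=\B_0+\B'=\sum_j\alpha_jD\F_j$, so that $\alpha_{\pm1}=\nu+1/2$ and $\alpha_j=w_j$ otherwise. Regard $\F_0$ as the sum of $2S$ spins $1/2$ in a symmetric state, and let $\sg$ be the Pauli vector of one of them. In an average linear in $\sg$ we may replace $\sg$ by $\F_0/S$. Moreover,
\[
\G^2=(\sg\cdot\G)^2+\sum_j\alpha_j^2\,\sg\cdot\tilde D\F_j .
\]
Using $\langle(\sg\cdot\G)^2\rangle\geq\langle\sg\cdot\G\rangle^2=p^2(r+u)^2\geq4p^2ru$ and (\ref{schwarz}), we get
\[
\langle\G^2\rangle\geq4p^2ru-2(\nu+\tfrac12)^2p\tilde u-\tau p .
\]
Now $4\langle\B'\cdot\B_0\rangle=\langle\G^2\rangle-\langle(\B_0-\B')^2\rangle$. With (\ref{nu}) and (\ref{tail}) this yields
\begin{equation}
\Psi\geq r[(5S+4)u-3p]-2(\nu+\tfrac12)^2p\tilde u
+\nu\left[S(u-2\tilde u)+(1+2\delta^2)p\right]-\frac p{49}-\frac S{12}.
\label{Psi}
\end{equation}

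\emph{Step 4: positivity.} Let $S\geq2$ and $r\geq4/5$. By (\ref{tail}), $u\geq7/10$, and so $(5S+4)u-3p\geq S/2-1/5>0$.

For $\delta=-1/2$ we have $\tilde D+D/2=\frac34\operatorname{diag}(-1,-1,1)$. Then (\ref{schwarz}) gives $\tilde u\leq3/4-u/2\leq2/5$. The right side of (\ref{Psi}) increases with $r$ and $u$ and decreases with $\tilde u$, so we may insert these three bounds. It is then concave in $\nu$. Evaluating it at $\nu=1/2$ and $\nu=4/7$ gives
\[
\Psi>0.17S-0.26>0 .
\]

For $\delta=1$ we have $\tilde u=u$. The $\nu$ derivative of the right side of (\ref{Psi}) is at most $3p-(5S+4)u<0$, so we may set $\nu=4/7$:
\[
\Psi\geq u\left[(5S+4)r-\tfrac{225}{98}p-\tfrac47S\right]-3p\left(r-\tfrac47\right)-\frac p{49}-\frac S{12}.
\]
The square bracket is positive, so by (\ref{tail}) we may set $u=(4r-1)/3$. The result increases with $r$, and at $r=4/5$ it exceeds $0.04S-0.05>0$. By (\ref{step}), the Lemma is proved.

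\subsection{The saturated state and the many-well singlet}

We claim that $r_S<r_N$ for all even $S$ with $2\leq S<N$. In this case $N\geq4$, so $r_N\geq4/5$. If $r_S<4/5$ the claim is immediate. Otherwise we apply the Lemma repeatedly until the spin reaches $N$.

For $g>0$ and $h=0$, Eq.~(\ref{chess}) now gives
\begin{equation}
H\geq\left(C-\tfrac12gZ_-r_N\right)\sum_i\F_i^2=C\left(1-\frac g{g_+}\right)\sum_i\F_i^2 .
\end{equation}
Both the paired state and the lowest state with all $S_i=N$ attain this bound. For $g<g_+$ the paired state is therefore the only ground state, and for $g>g_+$ every ground state has all $S_i=N$.

Uniqueness follows by Lieb's argument \cite{Lieb89}. Write a state as $\sum M_{mn}|m\rangle\otimes\Theta|n\rangle$. By (\ref{RP}), a ground state satisfies
\[
U_0M+MU_0-\sum_\mu V_\mu MV_\mu=E_NM ,
\]
and the solutions are spanned by Hermitian ones. Replacing such an $M$ by $|M|$ keeps the norm and does not raise the energy. Hence $M_\pm=(|M|\pm M)/2$ are also solutions. If $M_\pm x=0$, the equation gives $\sum_\mu\langle V_\mu x|M_\pm|V_\mu x\rangle=0$, so the kernel of $M_\pm$ is invariant under all $V_\mu$. These operators act irreducibly, so each of $M_\pm$ is zero or invertible, and $M$ is definite. Two definite matrices cannot be orthogonal, which proves uniqueness.

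For $\delta=1$, a unique ground state must be a singlet, and then $\langle\F_i\rangle=0$. If it factorized between two groups of wells, some pair of neighbors would have $\langle\F_i\cdot\F_{i+1}\rangle=0$. But this correlation equals $-N(N+1)u$ on every bond, and $u\geq5/9$ by (\ref{tail}) and $r_N\geq2/3$. This completes the proof of Theorem 2. The lattice counterpart of the quaternary singlet is thus a single singlet of all $NL$ atoms.

\subsection{The number fluctuations}

These states can be told apart by the Zeeman populations $n_1,n_0,n_{-1}$ of one well. In a crystal, $\langle n_0\rangle=(N-S_i)/(2S_i+3)$ \cite{HoYip}, so the population $n_0$ displays the pattern (\ref{crystal}).

In the many-well singlet, rotational invariance makes the state of each well the equal mixture of its spin-$N$ multiplet. The two-well formulas of Refs.~\cite{ZXYZ,Zhang} depend only on this fact, so for every $L$
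\begin{equation}
\langle n_{0,\pm1}\rangle=\frac N3,\qquad(\Delta n_0)^2=\frac{N^2+9N}{45},\qquad
(\Delta n_{\pm1})^2=\frac{4N^2+6N}{45}.
\end{equation}

The dipolar state at $g>g_+$ is different. Equation (\ref{fourier}) and $1+f/2\geq1/3$ give $\langle F_{ix}^2+F_{iy}^2\rangle\leq3N$, that is, $\langle F_{iz}^2\rangle\geq N^2-2N$. Within the spin-$N$ multiplet, $\langle N,m|n_0|N,m\rangle=(N^2-m^2)/(2N-1)$. Also $n_{\pm1}=(N-n_0\pm F_{iz})/2$, and spin reversal gives $\langle F_{iz}\rangle=\langle n_0F_{iz}\rangle=0$. Therefore
\begin{equation}
\langle n_0\rangle\leq\frac{2N}{2N-1},\qquad\Delta n_{\pm1}\geq\tfrac12\sqrt{N^2-2N}.
\end{equation}
For large $N$, the anisotropy reduces the $m=0$ population from $N/3$ to at most about one atom per well.

\section{Conclusion}

For the full dipolar chain at any even filling, we have found the ground states for all fields when $g<g_*$, and the phase diagram for all couplings at zero field. The singlet pairing in each well makes the crystals exact ground states in spite of the spin-flip terms, and the staircase is complete. An entangled singlet requires the anisotropy to be removed, and it then extends over the whole ring.

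The boundary $g_+$ is located by (\ref{gpm}) to a relative accuracy $1/N$, and is not given in closed form. We have not treated odd fillings or the region $g\geq g_*$ with $h>0$, and we have not proved long-range order in the dipolar state at $g>g_+$.

\end{document}
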